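\documentclass[12pt]{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\title[Minimal end extensions in set theory]{Minimal elementary end extensions of models of set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\pa{{\sf PA}}
\def\zfc{{\sf ZFC}}
\def\od{{\rm OD}}
\def\hod{{\rm HOD}}
\def\ord{{\rm Ord}}
\def\GG{{\sf G}}
\def\BB{{\sf B}}
\def\harp{{\upharpoonright}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\XX}{{\mathfrak X}}
\DeclareMathOperator{\cod}{Cod}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\begin{abstract}
Every model of \zfc\ of countable cofinality has an elementary end extension. We determine the completions of \zfc\ for which this extension can always be chosen to be {\it minimal}. It follows that some model of \zfc\ of countable cofinality has no minimal elementary end extension iff \zfc\ is consistent with a proper class of measurable cardinals.
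\end{abstract}

\maketitle

MacDowell \& Specker \cite{ms} proved that each model of Peano Arithmetic has an elementary end extension. Gaifman \cite{g} proved that it has one that is {\it minimal}, meaning that no elementary submodel lies strictly between the model and its extension. The work that grew out of these two theorems is surveyed in \cite{kos}. Schmerl found exactly what minimality costs in terms of the family $\cod(\NN/\MM)$ of traces on $M$ of the $\NN$-definable sets.

\bigskip

{\sc Theorem 1}: (\cite[Theorem~3]{sch}) {\em Let $\NN$ be a countably generated elementary end extension of $\MM \models \pa$, and let $\XX = \cod(\NN/\MM)$. Some minimal elementary end extension of $\MM$ codes exactly $\XX$ iff each $\Pi^0_1$-definable set of $(\MM,\XX)$ is a countable union of $\Sigma^0_1$-definable sets.}

\bigskip

Whether this theory carries over to set theory has been studied since the 1960s. The counterpart of the MacDowell-Specker Theorem is due to Keisler \& Morley.

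\bigskip

{\sc Theorem 2}: (\cite{km}) {\em Every model of \zfc\ of countable cofinality has an elementary end extension.}

\bigskip

The restriction on cofinality is needed, since every completion of \zfc\ has a model with no elementary end extension (Kaufmann \cite{kau}, Enayat \cite{e84}). Minimal extensions of models of set theory were investigated by Enayat \cite{e90}, who showed that every model of \zfc\ has a conservative elementary extension that in turn has a minimal {\it cofinal} extension.

Here we settle the question of whether Gaifman's improvement can be made to Theorem~2. For countable models, and for models with a definable well-ordering, familiar methods give a positive answer. The difficulty is with uncountable models that have no definable Skolem functions. For these the answer depends on a property of ordinal definability.

Say that a function $F$ {\it $\theta$-guesses $x$ from $u$} if $u \in \dom(F)$, $x \in F(u)$ and $|F(u)| \leq \theta$. For a cardinal $\mu$, let $\GG_\mu$ be the following statement.

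\begin{quote}
There is a cardinal $\theta$ such that for each set $x$ there is an ordinal $\beta$ with this property: whenever $\langle u_j : j<\mu\rangle$ is a sequence of well-orderings of $V_\beta$, a single ordinal definable function $\theta$-guesses $x$ from every $u_j$.
\end{quote}

\noindent The {\it guessing principle} $\GG$ is the sentence $\forall \mu\, \GG_\mu$. The next two theorems are the main results.

\bigskip

{\sc Theorem 3}: {\em If $T$ is a completion of \zfc, then the following are equivalent$:$
\begin{itemize}
\item[$(a)$] Every model of $T$ of countable cofinality has a minimal elementary end extension.
\item[$(b)$] $T \vdash \GG$.
\end{itemize}}

\bigskip

The principle $\GG$ follows from a weak covering property of \hod, so large cardinals are needed to make it fail. The exact amount can be determined.

\bigskip

{\sc Theorem 4}: {\em The following are equivalent$:$
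\begin{itemize}
\item[$(a)$] Some model of \zfc\ of countable cofinality has no minimal elementary end extension.
\item[$(b)$] $\zfc + \neg\GG$ is consistent.
\item[$(c)$] $\zfc\, +$ ``there is a proper class of measurable cardinals'' is consistent.
\end{itemize}}

\bigskip

The theory that we construct for $(c) \Longrightarrow (b)$ has the fewest possible minimal extensions. As in Theorem~1, their existence is governed by a countable union condition.

\bigskip

{\sc Theorem 5}: {\em If $(c)$ of Theorem~$4$ holds, then there is a consistent $T \supseteq \zfc$ such that, for each $\MM \models T$ of countable cofinality, $\MM$ has a minimal elementary end extension iff $M$ is the union of countably many $\MM$-finite sets.}

\bigskip

For an $\omega$-standard model, the condition in Theorem~5 just says that the model is countable.

One might hope to replace countable cofinality in Theorem~3 with the mere existence of an elementary end extension. This fails even for models of $V=L$, and without any large cardinal assumption. Let $\Lambda$ be the scheme asserting, for each $n<\omega$, that there is an $n$-Mahlo cardinal $\kappa$ such that $V_\kappa \prec_{\Sigma_n} V$.

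\bigskip

{\sc Theorem 6}: {\em Every completion of \zfc\ that does not include $\Lambda$ has a model of cardinality $\aleph_1$ that has an elementary end extension but no minimal one.}

\bigskip

Notation and two simple lemmas are collected in \S1. The two directions of Theorem~3 are proved in \S2 and \S3. In \S4 the covering lemma is used to get $(b) \Longrightarrow (c)$ of Theorem~4. The converse is proved by forcing in \S5, where the proofs of Theorems~4 and~5 are completed. Theorem~6 is proved in \S6.

\bigskip

{\bf \S1.\@ Definitions.} Models of \zfc\ are written $\MM,\NN,\ldots$, with universes $M,N,\ldots$. They need not be well-founded or $\omega$-standard. An element of $M$ is often identified with the set of its $\MM$-members. ``$\MM$-definable'' allows parameters. We write $\MM \prec \NN$ for a proper elementary extension and $\MM \preccurlyeq \NN$ if equality is allowed. The {\it cofinality} of $\MM$ is that of the linearly ordered set $\ord^\MM$.

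We write $\MM \prec_{\sf end} \NN$ if $\MM \prec \NN$ and no element of $M$ acquires members in $\NN$. Elements of $M$ are then called {\it old}, and those of $N \backslash M$ are {\it new}. Old power sets and old levels $V_\alpha$ acquire no members. Hence every subset in $\NN$ of an old set is old, an element is old iff its rank is old, and every new ordinal exceeds all the old ones.

The class \od\ of ordinal definable sets has a canonical definable well-ordering of type \ord. A {\it term} is a parameter-free formula that, provably in \zfc, defines a total function of finitely many variables. If $A \subseteq N$, then $\dcl(A)$ is the set of values in $\NN$ of terms at tuples from $A$. For $n<\omega$, an ordinal $\beta$ is {\it $n$-correct} if $V_\beta \prec_{\Sigma_n} V$. By reflection, the $n$-correct ordinals form a definable unbounded class. If $u$ well-orders $V_\beta$ and $\alpha \leq \beta$, then $u \harp \alpha$ is the restriction of $u$ to $V_\alpha$. Sequences of well-orderings are restricted coordinatewise.

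A {\it frame} in $\NN$ is an external sequence $w_0,w_1,w_2,\ldots$ of elements of $N$ for which there are ordinals $\beta_0,\beta_1,\beta_2,\ldots$ such that, in $\NN$, $w_n$ well-orders $V_{\beta_n}$, $\beta_n$ is $n$-correct and $\beta_n+\omega<\beta_{n+1}$. Frames take the place of Skolem functions.

\bigskip

{\sc Lemma 1.1}: {\em If $w_0,w_1,\ldots$ is a frame in $\NN$ and every element of $A \subseteq N$ has rank less than $\beta_0$, then $\dcl(A \cup \{w_n : n<\omega\})$ is the universe of an elementary submodel of $\NN$.}

\bigskip

{\it Proof}. By the Tarski-Vaught test, it is enough to consider a true sentence $\exists y\,\varphi(y,\bar a)$ with $\bar a$ from $A \cup \{w_n : n<\omega\}$. For large $n$, the tuple $\bar a$ lies in $V_{\beta_n}$, and correctness gives a witness in $V_{\beta_n}$. The $w_n$-least witness is the value of a term at $\bar a, w_n$. \qed

\bigskip

Say that $\beta$ {\it serves} for $\mu,\theta,x$ if it has the property displayed in $\GG_\mu$. If $F$ is an \od\ function and $\alpha \leq \beta$, then the partial function
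\begin{equation}\tag{1.1}
u \longmapsto F(u \harp \alpha)
\end{equation}
on the well-orderings of $V_\beta$ is also \od. Therefore, if an ordinal serves, then so does every larger one.

\bigskip

{\sc Lemma 1.2}: (\zfc) {\em Suppose that every set of at most $\mu$ ordinals is included in an \od\ set of cardinality at most $\theta$. Then $\GG_\mu$ holds. In particular, $\GG_\mu$ holds for every finite $\mu$.}

\bigskip

{\it Proof}. Given $x$, let $\beta > \rk(x)$, and let $\langle u_j : j<\mu\rangle$ be a sequence of well-orderings of $V_\beta$. Cover the set of positions of $x$ in the orderings $u_j$ by a set $y \in \od$ with $|y| \leq \theta$. For each well-ordering $u$ of $V_\beta$, let $F(u)$ consist of those elements whose position in $u$ belongs to $y$. This $F$ is as required. The last assertion holds because finite sets of ordinals are \od. \qed

\bigskip

{\bf \S2.\@ The Proof, I.} This section proves $(a) \Longrightarrow (b)$ of Theorem~3, in a sharper form that will also be used for Theorem~5.

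Work in \zfc, and let $\mu$ be a cardinal and ${\mathcal I} \subseteq {\mathcal P}(\mu)$. Given $\theta$ and $x$, call a sequence $\langle u_j : j<\mu \rangle$ of well-orderings of some $V_\beta$ {\it blind} if, for every \od\ function $F$,
$$
\{j<\mu : F \mbox{ $\theta$-guesses $x$ from } u_j\} \in {\mathcal I}.
$$
Let $\BB(\mu,{\mathcal I})$ say that for every $\theta$ there is an $x$ for which there are blind sequences on $V_\beta$ for all $\beta$. When ${\mathcal I}$ is the set of proper subsets of $\mu$, the statement $\BB(\mu,{\mathcal I})$ is just $\neg\GG_\mu$.

\bigskip

{\sc Theorem 2.1}: {\em Suppose that $\MM \models \zfc + \BB(\mu,{\mathcal I})$, and that $\mu$ is not the union of an external sequence $I_0 \subseteq I_1 \subseteq I_2 \subseteq \cdots$ of members of ${\mathcal I}$. Then $\MM$ has no minimal elementary end extension.}

\bigskip

{\it Proof}. Suppose that $\NN \succ_{\sf end} \MM$ is minimal. Choose new ordinals $\beta_0,\beta_1,\ldots$ such that $\beta_n$ is $n$-correct and $\beta_n+\omega<\beta_{n+1}$. In $\NN$, let $\theta = |V_{\beta_0}|$. Since $\NN \models \BB(\mu,{\mathcal I})$, we can fix an $x \in N$ that has blind sequences, for this $\theta$, on every $V_\beta$.

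Argue for the moment in $\NN$. By (1.1), restrictions of blind sequences are blind. Call a sequence on $V_\alpha$ {\it persistent} if, for every $\beta \geq \alpha$, it is the restriction of a blind sequence on $V_\beta$. Persistent sequences are blind. By the choice of $x$, the unique sequence on $V_0$ is persistent.

\smallskip

{\sf Claim}: If $\bar u$ is a persistent sequence on $V_\alpha$ and $\beta \geq \alpha$, then $\bar u$ is the restriction of a persistent sequence on $V_\beta$.

\smallskip

Suppose not. For each sequence $\bar v$ on $V_\beta$ that restricts to $\bar u$, let $\gamma(\bar v) \geq \beta$ be least such that $\bar v$ is not the restriction of a blind sequence on $V_{\gamma(\bar v)}$. By Replacement, some $\gamma \geq \beta$ bounds all these ordinals. Let $\bar z$ be a blind sequence on $V_\gamma$ that restricts to $\bar u$, and let $\bar v = \bar z \harp \beta$. Then $\bar z \harp \gamma(\bar v)$ is blind and restricts to $\bar v$. This contradiction proves the Claim.

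\smallskip

Apply the Claim externally $\omega$ times. We get blind sequences $\bar u^n = \langle u^n_j : j<\mu\rangle \in N$ on $V_{\beta_n}$ such that $\bar u^{n+1} \harp \beta_n = \bar u^n$. For each $j<\mu$, the elements $u^0_j,u^1_j,\ldots$ form a frame. By Lemma~1.1, the set $\dcl(M \cup \{u^n_j : n<\omega\})$ is the universe of an elementary submodel of $\NN$. It includes $M$ and contains the new ordinal $\beta_0$, so by minimality it is $N$. In particular,
\begin{equation}\tag{2.1.1}
x \in \dcl(M \cup \{u^n_j : n<\omega\}) \quad \mbox{for every } j<\mu.
\end{equation}

List the terms as $t_0,t_1,\ldots$, adding dummy variables so that $t_m$ has $m+2$ variables. For $n<\omega$, define in $\NN$ a function $F_n$ on the well-orderings of $V_{\beta_n}$ by
$$
F_n(u) = \bigcup_{m \leq n}\{t_m(a,u\harp\beta_0,\ldots,u\harp\beta_m) : a \in V_{\beta_0}\}.
$$
In $\NN$, this function is \od\ and its values have cardinality at most $\theta$. Since $\bar u^n$ is blind,
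$$
I_n = \{j<\mu : x \in F_n(u^n_j)\}
$$
is a member of ${\mathcal I}$, and so it is old. The sequences $\bar u^n$ cohere, so $I_n \subseteq I_{n+1}$. Every finite tuple from $M$ is coded by an element of $V_{\beta_0}$, so by (2.1.1) every $j<\mu$ belongs to some $I_n$. This contradicts the hypothesis. \qed

\bigskip

{\sc Corollary 2.2}: {\em If $T$ is a completion of $\zfc + \neg\GG$, then $T$ has a model of countable cofinality with no minimal elementary end extension.}

\bigskip

{\it Proof}. Let $\MM^* \models T$ be $\aleph_1$-saturated, and choose ordinals $\alpha_0<\alpha_1<\cdots$ in it with $\alpha_n$ being $n$-correct. Let $\MM$ consist of the elements whose rank is below some $\alpha_n$. Then $\MM \preccurlyeq \MM^*$, and $\MM$ has countable cofinality. Take $\mu \in M$ such that $\MM \models \neg\GG_\mu$, and let ${\mathcal I} \in M$ be the set of proper subsets of $\mu$. If $I_0 \subseteq I_1 \subseteq \cdots$ are members of ${\mathcal I}$, then saturation gives $j<\mu$ outside all of them, and $j \in M$. Now apply Theorem~2.1. \qed

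\bigskip

{\bf \S3.\@ The Proof, II.} The implication $(b) \Longrightarrow (a)$ of Theorem~3 is the case of the next theorem in which the sets $A_m$ are cofinally many of the levels $V_\alpha$.

\bigskip

{\sc Theorem 3.1}: {\em Suppose that $\MM \models \zfc$ and that $M$ is the union of sets $A_0,A_1,A_2,\ldots \in M$ such that $\MM \models \GG_{|A_m|}$ for each $m<\omega$. Then $\MM$ has a minimal elementary end extension.}

\bigskip

The extension will be generated by an ordinal $c$ and a frame $w_0,w_1,\ldots$. As in the proof of Theorem~2, we build their type in $\omega$ steps, dealing at each step with a whole set of parameters. There are two things to arrange. First, $c$ should be definable over $M$ from every new element. Second, every elementary submodel that includes $M \cup \{c\}$ should contain the $w_n$, even though they need not be definable from $c$. The second requirement is where $\GG$ is used.

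Work in $\MM$. If $\GG_\mu$ holds, let $\theta(\mu)$ be the least $\theta$ that witnesses it. For each $n<\omega$, define a function $\beta_n$ on the ordinals as follows. Let $\beta_0(c) = c+1$. Let $\beta_{n+1}(c)$ be the least $(n+1)$-correct ordinal above $\beta_n(c)+\omega$ that serves for $\mu,\theta(\mu),x$ whenever $\mu<c$, $\GG_\mu$ holds and $x \in V_{\beta_n(c)+\omega}$. Such an ordinal exists by Replacement.

An {\it $n$-condition} is an $\MM$-definable class $P$ of tuples $\langle c,\bar w\rangle = \langle c,w_0,\ldots,w_{n-1}\rangle$ such that $c$ is an ordinal, each $w_k$ well-orders $V_{\beta_k(c)}$, and unboundedly many $c$ occur. Only a set of tuples in $P$ have any given $c$. An $n$-condition is {\it lengthened} to an $(n+1)$-condition by appending to each tuple all the well-orderings of $V_{\beta_n(c)}$.

The first lemma is a version, for a set of functions at once, of Gaifman's step that makes a function constant or one-to-one.

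\bigskip

{\sc Lemma 3.2}: {\em Let $P$ be an $n$-condition, $t(p,c,\bar w)$ an ordinal-valued term, and $A \in M$. There are an $n$-condition $Q \subseteq P$ and an $\MM$-definable $h : \ord \longrightarrow \ord$ such that, for each $p \in A$, either $t(p,c,\bar w)$ is constant on $Q$, or else $h(t(p,c,\bar w)) = c$ for all $\langle c,\bar w\rangle \in Q$.}

\bigskip

{\it Proof}. Work in $\MM$. Fix an infinite regular cardinal $\nu>|A|$, and let $E$ be the class of ordinals of cofinality $\nu$. For $\delta \in E$, let $c_\delta$ be the least $c \geq \delta$ that occurs in $P$. Let $\eta(\delta)$ be the least $\eta$ such that, for some $\langle c_\delta,\bar w\rangle \in P$, none of the values $t(p,c_\delta,\bar w)$ with $p \in A$ lies in $[\eta,\delta)$. Since $\nu>|A|$, we have $\eta(\delta)<\delta$.

Some value $\eta$ is taken on an unbounded subclass of $E$. Otherwise, let $b(\eta)$ be the supremum of those $\delta$ with $\eta(\delta) = \eta$, and take $\delta \in E$ closed under $b$. Then $\delta \leq b(\eta(\delta))<\delta$, which is absurd.

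Fix such an $\eta$. There is only a set of partial functions from $A$ to $\eta$. Hence there is one, say $g$, for which the set
\begin{align*}
Q_\delta = \{\langle c_\delta,\bar w\rangle \in P : {}& t(p,c_\delta,\bar w) = g(p) \mbox{ for all } p \in \dom(g), \mbox{ and} \\
& t(p,c_\delta,\bar w) \geq \delta \mbox{ for all } p \in A\backslash\dom(g)\}
\end{align*}
is nonempty for unboundedly many $\delta \in E$. By recursion, select an unbounded class $\Delta$ of these $\delta$ so that, whenever $\delta<\delta'$ are in $\Delta$, the ordinal $\delta'$ exceeds $c_\delta$ and all values of $t$ on $A \times Q_\delta$. Let $Q = \bigcup_{\delta \in \Delta}Q_\delta$. Let $h(\xi) = c_\delta$ if $\delta$ is the largest member of $\Delta$ with $\delta \leq \xi$, and let $h(\xi) = 0$ if there is no such member. The first alternative of the lemma holds for $p \in \dom(g)$, and the second holds for the other $p \in A$. \qed

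\bigskip

In the second lemma, an \od\ object that depends on $\bar w$ is made to depend only on $c$ by taking its least possible value. This device comes from Paris's construction \cite{par} of models whose ordinals are all definable.

\bigskip

{\sc Lemma 3.3}: {\em Let $P$ be an $n$-condition, $k<n$, $t(p,c,\bar w)$ a term, and $A \in M$ such that $\MM \models \GG_{|A|}$. There are an $n$-condition $Q \subseteq P$, a cardinal $\theta \in M$ and an $\MM$-definable map $c \mapsto F_c$ such that every $\langle c,\bar w\rangle \in Q$ satisfies the following$:$
\begin{itemize}
\item[$(*)$] whenever $p \in A$ and $u = t(p,c,\bar w)$ is a well-ordering of $V_{\beta_{k+1}(c)}$, then $F_c$ $\theta$-guesses $w_k$ from $u$.
\end{itemize}}

\bigskip

{\it Proof}. Work in $\MM$. Let $\mu = |A|$ and $\theta = \theta(\mu)$. Suppose that $\langle c,\bar w\rangle \in P$ and $c>\mu$. Then $\beta_{k+1}(c)$ serves for $\mu,\theta,w_k$, and at most $\mu$ well-orderings $u$ are considered in $(*)$. So $(*)$ holds with some \od\ function in place of $F_c$.

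For each $c>\mu$ that occurs in $P$, let $F_c$ be the least \od\ function for which $(*)$ holds for {\it some} $\langle c,\bar w\rangle \in P$. Let $Q$ consist of those $\langle c,\bar w\rangle \in P$ with $c>\mu$ that satisfy $(*)$ for this $F_c$. \qed

\bigskip

{\it Proof of Theorem 3.1}. List in type $\omega$ all triples $\langle t,k,m\rangle$, where $t$ is a term in the variables $p,c,w_0,w_1,\ldots$ and $k,m<\omega$. Start with the $0$-condition \ord. To deal with $\langle t,k,m\rangle$, lengthen the current condition until it involves $w_k$ and all the $w_i$ that occur in $t$. Discard the tuples with $c \leq \rk(A_m)$. Then apply Lemma~3.2 to the term $\rk(t)$ and the set $A_m$, and apply Lemma~3.3 to $k$, $t$ and $A_m$.

By compactness, some elementary extension of $\MM$ has elements $c,w_0,w_1,\ldots$ satisfying all the conditions so obtained. The ordinal $c$ exceeds every ordinal of $\MM$, and the $w_n$ form a frame. By Lemma~1.1,
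$$
N = \dcl(M \cup \{c\} \cup \{w_n : n<\omega\})
$$
is the universe of a model $\NN \succ \MM$. Each element of $N$ has the form $t(p,c,\bar w)$, where $p \in M$ belongs to some $A_m$.

We check that $\NN$ is an end extension. Let $\xi$ be an ordinal of $\NN$ that is not in $M$. By the use of Lemma~3.2,
\begin{equation}\tag{3.1.1}
h(\xi) = c \quad \mbox{for some $\MM$-definable } h : \ord \longrightarrow \ord.
\end{equation}
If $\xi<\gamma \in M$, then $c \leq \sup h[\gamma] \in M$, which is false. So no ordinal of $\MM$ acquires members. Since every set of $\MM$ is in bijection with an ordinal, no set of $\MM$ does either.

Finally, suppose that $\MM \prec \KK \preccurlyeq \NN$. Then $K$ contains a new element and hence a new ordinal, so $c \in K$ by (3.1.1). Fix $k<\omega$. By elementarity, $K$ contains some well-ordering $u$ of $V_{\beta_{k+1}(c)}$. Write $u = t(p,c,\bar w)$ with $p \in A_m$. Let $\theta$ and $F_c$ come from the application of Lemma~3.3 to $\langle t,k,m\rangle$. Then $F_c \in K$, $w_k \in F_c(u)$ and $|F_c(u)| \leq \theta$. So $K$ contains a function $e$ from $\theta$ onto $F_c(u)$, and $w_k = e(i)$ for some $i<\theta$. As $\theta$ is old, so is $i$. Hence $w_k \in K$. This holds for every $k$, so $\KK = \NN$. \qed

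\bigskip

Corollary~2.2 and Theorem~3.1 together prove Theorem~3. With Lemma~1.2 we also get the following corollary, which covers all countable models.

\bigskip

{\sc Corollary 3.4}: {\em If $\MM \models \zfc$ and $M$ is the union of countably many $\MM$-finite sets, then $\MM$ has a minimal elementary end extension.} \qed

\bigskip

{\bf \S4.\@ Covering.} By Theorem~3, $(a)$ and $(b)$ of Theorem~4 are equivalent. To prove $(b) \Longrightarrow (c)$, we use the following weak form of Mitchell's covering lemma for sequences of measures.

\bigskip

{\sc Theorem 4.1}: (\zfc; see \cite[\S4]{mit}) {\em Suppose that no inner model has an inaccessible limit of measurable cardinals. Then the core model ${\mathbf K}$ is a definable inner model of \zfc, and ${\mathbf K} \subseteq \hod$. For every set $x$ of ordinals there are a system of indiscernibles $C$, which assigns to each measurable cardinal $\kappa$ of ${\mathbf K}$ a subset of $\kappa$, and a set $y \in {\mathbf K}[C]$ such that $x \subseteq y$ and $|y| \leq (|x|+2)^{\aleph_0}$.}

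\bigskip

{\sc Corollary 4.2}: {\em If $\zfc + \neg\GG$ is consistent, then so is $\zfc\, +$ ``there is a proper class of measurable cardinals''.}

\bigskip

{\it Proof}. Work in a model of $\zfc + \neg\GG$. If some inner model has an inaccessible limit $\delta$ of measurable cardinals, then its $V_\delta$ is the model we want. Otherwise Theorem~4.1 applies, and it suffices to show that ${\mathbf K}$ has a proper class of measurable cardinals.

Suppose instead that they are all below $\lambda$. Every system $C$ as in Theorem~4.1 then belongs to $V_{\lambda+\omega}$. Let $\mu$ be infinite, let $x$ be a set of at most $\mu$ ordinals, and take $C$ and $y$ for this $x$. Since $y$ is definable from $C$ and ordinals, $y = H(C)$ for some \od\ function $H$ on $V_{\lambda+\omega}$. The set
$$
\bigcup\{H(D) : D \in V_{\lambda+\omega} \mbox{ and } |H(D)| \leq \mu^{\aleph_0}\}
$$
is \od\ and includes $x$. Its cardinality is at most $|V_{\lambda+\omega}| + \mu^{\aleph_0}$, a bound that does not depend on $x$. By Lemma~1.2, $\GG$ holds, which is a contradiction. \qed

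\bigskip

{\sc Remark}: Very large cardinals may restore $\GG$. Suppose that there is a proper class of extendible cardinals and that Woodin's \hod\ Hypothesis holds. Then \hod\ has the $\delta$-covering property for every extendible $\delta$ (see \cite{wdr}), so $\GG$ holds by Lemma~1.2.

\bigskip

{\bf \S5.\@ Forcing.} Let $T_0$ be \zfc\ together with the sentence saying that $\BB(\mu,[\mu]^{<\omega})$ holds for every cardinal $\mu$. Notice that $T_0 \vdash \neg\GG_\omega$.

\bigskip

{\sc Theorem 5.1}: {\em If $\zfc\, +$ ``there is a proper class of measurable cardinals'' is consistent, then so is $T_0$.}

\bigskip

We add one generic ordinal below each member of a discrete class of measurable cardinals. Forcings of this kind go back to Magidor \cite{mag} and were studied in detail by Fuchs \cite{fu}. Lemmas~5.2 and~5.3 are standard, and we include their short proofs. The point is that deleting one of the generic ordinals does not change the model, yet the deleted ordinal can almost never be guessed from the others.

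Let $\WW$ be a countable model of \zfc\ with a proper class of measurable cardinals. By \cite{fel}, we may equip $\WW$ with a global well-ordering that is allowed in the Separation and Replacement schemes. Work in $\WW$. By recursion, let $\lambda_\xi = \sup_{\eta<\xi}\kappa_\eta$, let $\kappa_\xi$ be the least measurable cardinal above $\lambda_\xi$, and choose a $\kappa_\xi$-complete nonprincipal ultrafilter $U_\xi$ on $\kappa_\xi$. Then $\xi \leq \lambda_\xi<\kappa_\xi$.

For a set $I$ of ordinals, $\PP_I$ consists of the functions $p$ on $I$ such that each $p(\xi)$ is either a member of $U_\xi$ or a one-element subset of $\kappa_\xi$, the latter for only finitely many $\xi$. The order is coordinatewise inclusion. The {\it stem} of $p$ is the finite function $\{\langle\xi,\nu\rangle : p(\xi) = \{\nu\}\}$. We write $q \leq^* p$ if $q \leq p$ and the stems are equal. If $I \subseteq J$, we regard $\PP_I$ as a subset of $\PP_J$ by setting $p(\xi) = \kappa_\xi$ for $\xi \notin I$. Then $\PP_J \cong \PP_I \times \PP_{J \backslash I}$. For an ordinal $\xi$, we have $|\PP_\xi| \leq 2^{\lambda_\xi}<\kappa_\xi$.

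A generic filter determines a function $C$, where $C(\xi) = \nu$ iff $p(\xi) = \{\nu\}$ for some $p$ in the filter.

\bigskip

{\sc Lemma 5.2}: {\em If $p \in \PP_I$ and $\sigma$ is a sentence of the forcing language, then some $q \leq^* p$ decides $\sigma$.}

\bigskip

{\it Proof}. By discarding the coordinates in the stem of $p$, we may assume that this stem is empty. For a stem $s$, let $v(s) = 1$ if some condition with stem $s$ forces $\sigma$, let $v(s) = -1$ if some condition with stem $s$ forces $\neg\sigma$, and let $v(s) = 0$ otherwise. This is unambiguous, since conditions with the same stem are compatible. There are fewer than $\kappa_\xi$ stems with domain included in $\xi$. So for each $\xi \in I$ there is $A_\xi \subseteq p(\xi)$ in $U_\xi$ such that, for each such stem $s$, the value $v(s \cup \{\langle\xi,\nu\rangle\})$ is the same for all $\nu \in A_\xi$.

If this common value is not $0$, then it equals $v(s)$. To see this, choose witnessing conditions $q_\nu$ for $\nu \in A_\xi$. Take $B \subseteq A_\xi$ in $U_\xi$ on which $q_\nu \harp \xi$ is constant. Let $q$ agree with this constant value below $\xi$, let $q(\xi) = B$, and let $q(\eta) = \bigcap_{\nu \in B}q_\nu(\eta)$ for $\eta>\xi$. Then $q$ has stem $s$, and every extension of $q$ is compatible with some $q_\nu$. So $q$ decides $\sigma$ in the same way as the $q_\nu$.

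Some extension of $\langle A_\xi : \xi \in I\rangle$ decides $\sigma$. Removing the points of its stem one at a time, from the top down, we find that $v(\varnothing) \neq 0$. Intersect a witness to this with $p$. \qed

\bigskip

{\sc Lemma 5.3}: {\em Suppose that $I_0 \subseteq \xi$, $I_1 \cap \xi = \varnothing$ and $p \in \PP_{I_1}$. Let $\Sigma$ be a set of fewer than $\kappa_\xi$ sentences of the forcing language of $\PP_{I_0} \times \PP_{I_1}$. Then there is $q \leq^* p$ such that, for each $\sigma \in \Sigma$, the set of $r \in \PP_{I_0}$ for which $\langle r,q\rangle$ decides $\sigma$ is dense.}

\bigskip

{\it Proof}. For each $r \in \PP_{I_0}$ and $\sigma \in \Sigma$, Lemma~5.2 gives $\langle r',q'\rangle \leq^* \langle r,p\rangle$ deciding $\sigma$. Let $q$ be the coordinatewise intersection of $p$ and these fewer than $\kappa_\xi$ conditions $q'$. \qed

\bigskip

{\sc Lemma 5.4}: {\em For each $\xi<\gamma$, let $\dot\nu_\xi$ be a $\PP_{\gamma\backslash\{\xi\}}$-name for an ordinal below $\kappa_\xi$. Then $\PP_\gamma$ forces that $\dot\nu_\xi<\dot C(\xi)$ for all but finitely many $\xi<\gamma$.}

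\bigskip

{\it Proof}. Let $p \in \PP_\gamma$, and let $J$ be the set of $\xi<\gamma$ outside the domain of its stem. Fix $\xi \in J$. Apply Lemma~5.3, with $\xi+1$ in place of $\xi$, to $I_0 = \xi$, $I_1 = \gamma\backslash(\xi+1)$ and the sentences $\dot\nu_\xi = \check\nu$ for $\nu<\kappa_\xi$. We get $q_\xi \leq^* p \harp I_1$. Let
$$
B_\xi = \{\nu<\kappa_\xi : \langle r,q_\xi\rangle \Vdash \dot\nu_\xi = \check\nu \mbox{ for some } r \in \PP_\xi\}.
$$
By density, $q_\xi \Vdash \dot\nu_\xi \neq \check\nu$ for each $\nu \in \kappa_\xi\backslash B_\xi$. Also $|B_\xi| \leq |\PP_\xi|<\kappa_\xi$, so $B_\xi \subseteq b_\xi$ for some ordinal $b_\xi<\kappa_\xi$.

Define $q$ by letting $q(\eta) = p(\eta)$ for $\eta \notin J$, and
$$
q(\eta) = \Big(p(\eta) \cap \bigcap_{\xi \in J \cap \eta}q_\xi(\eta)\Big)\Big\backslash\, b_\eta
$$
for $\eta \in J$. The latter set is in $U_\eta$ because $\eta<\kappa_\eta$. Then $q \leq^* p$, and $q$ forces $\dot\nu_\xi<\check b_\xi \leq \dot C(\xi)$ for every $\xi \in J$. \qed

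\bigskip

{\it Proof of Theorem 5.1}. Let $\PP$ be the class $\bigcup_\gamma \PP_\gamma$, and let $H$ be $\PP$-generic over $\WW$. Write $H_I = H \cap \PP_I$, and let $\NN = \bigcup_\gamma \WW[H_\gamma]$. We regard $\NN$ as a structure for the language $\{\in\}$ only. Since $\PP$ is an increasing union of complete subforcings that are sets, the forcing relation for each formula is definable in $\WW$ and the truth lemma holds (see \cite{hklns}).

\smallskip

{\sf Claim 1}: If $\bar\tau$ is a tuple of $\PP_I$-names and $p \Vdash \varphi(\bar\tau)$, then $p \harp I \Vdash \varphi(\bar\tau)$.

\smallskip

Otherwise some $q \leq p \harp I$ forces $\neg\varphi(\bar\tau)$. There are only finitely many $\xi$ with $p(\xi) \cap q(\xi) = \varnothing$, and none of them is in $I$. For each of them, transpose a point of $p(\xi)$ with a point of $q(\xi)$. These transpositions induce an automorphism $\pi$ of $\PP$ that fixes $\PP_I$ pointwise. Then $\pi(p)$ forces $\varphi(\bar\tau)$ and is compatible with $q$, which is impossible.

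\smallskip

{\sf Claim 2}: $\NN \models \zfc$. Moreover, each $\kappa_\xi$ is regular in $\NN$, and $\NN$ has the same $V_{\kappa_\xi}$ as $\WW[H_\xi]$.

\smallskip

Let $\gamma \geq \xi$. By Lemma~5.3, with $I_0 = \xi$ and $I_1 = \gamma\backslash\xi$, every bounded subset of $\kappa_\xi$ in $\WW[H_\gamma]$ is in $\WW[H_\xi]$. Since $|\PP_\xi|<\kappa_\xi$, the cardinal $\kappa_\xi$ is inaccessible in $\WW[H_\xi]$. By induction on rank, the two models have the same $V_{\kappa_\xi}$. Hence the sets of $\NN$ of rank below any given ordinal form a set, and $\NN$ satisfies Power Set. The filter $H_{\{\xi\}}$ is determined by the ordinal $C(\xi)$, so it belongs to $\WW$. Therefore
\begin{equation}\tag{5.1.1}
\WW[H_{\gamma\backslash\{\xi\}}] = \WW[H_\gamma] \quad \mbox{whenever } \xi<\gamma.
\end{equation}
In particular, all subsets of $\kappa_\xi$ in $\NN$ lie in $\WW[H_{\xi+1}] = \WW[H_\xi]$, so $\kappa_\xi$ remains regular.

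Consider a relation defined in $\NN$ with parameters from $\WW[H_\gamma]$. By Claim~1, its trace on $\WW[H_\gamma]$ is definable from $H_\gamma$ and the forcing relation of $\WW$. Since $\PP_\gamma$ is a set, $\WW[H_\gamma]$ satisfies Separation and Replacement for such relations. This gives Separation in $\NN$. It also gives Collection, when applied to the relation ``there is $z$ of rank less than $\delta$ such that $\varphi(y,z)$'' between $y$ and $\delta$. The remaining axioms hold because $\NN$ is an increasing union of transitive submodels that satisfy \zfc. This proves Claim~2.

\smallskip

We now verify $\BB(\mu,[\mu]^{<\omega})$ in $\NN$. Given $\theta$, let $x = C \harp (\theta+\mu)$, where $+$ is ordinal addition. Given $\beta$, choose $\gamma \geq \theta+\mu$ with $\kappa_\gamma>\beta$. In $\WW$, choose a sequence $\langle\dot u_\xi : \xi<\gamma\rangle$ such that $\dot u_\xi$ is a $\PP_{\gamma\backslash\{\xi\}}$-name for a well-ordering of $V_\beta$. The sequence $\langle u_\xi : \xi<\gamma\rangle$ of their values belongs to $\NN$. By (5.1.1) and Claim~2, each $u_\xi$ well-orders the $V_\beta$ of $\NN$. We show that $\langle u_{\theta+j} : j<\mu\rangle$ is blind.

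Let $F$ be an \od\ function of $\NN$, say the $\zeta$-th \od\ set. For $\xi<\gamma$, let
$$
\nu_\xi = \sup\{y(\xi) : y \in F(u_\xi) \mbox{ is a function and } y(\xi) \in \kappa_\xi\}
$$
if $F(u_\xi)$ is defined and this supremum is below $\kappa_\xi$, and let $\nu_\xi = 0$ otherwise. One formula defines $\nu_\xi$ in $\NN$ from $u_\xi$ and the ordinals $\zeta,\xi,\kappa_\xi$, and it is forced to define an ordinal below $\kappa_\xi$. By Claim~1, the conditions in $\PP_{\gamma\backslash\{\xi\}}$ that decide this ordinal are dense in $\PP_{\gamma\backslash\{\xi\}}$. Thus there is in $\WW$ a sequence of names $\dot\nu_\xi$, as in Lemma~5.4, whose values are the $\nu_\xi$. By that lemma, $\{\xi<\gamma : C(\xi) \leq \nu_\xi\}$ is finite in $\NN$.

Now suppose that $j<\mu$, $\xi = \theta+j$ and $F$ $\theta$-guesses $x$ from $u_\xi$. Since $\theta<\kappa_\xi$ and $\kappa_\xi$ is regular, the displayed supremum is below $\kappa_\xi$. Hence $C(\xi) = x(\xi) \leq \nu_\xi$. So there are only finitely many such $j$, and $\NN \models T_0$. \qed

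\bigskip

Theorem~5.1 gives $(c) \Longrightarrow (b)$ of Theorem~4, whose proof is now complete.

For Theorem~5, take $T = T_0$. One direction is Corollary~3.4. For the other, let $\MM \models T_0$ have countable cofinality, and suppose that $M$ is not the union of countably many $\MM$-finite sets. Then the same is true of some $V_\alpha$ of $\MM$, and hence of its $\MM$-cardinality $\mu$. Theorem~2.1 applies with ${\mathcal I} = [\mu]^{<\omega}$.

\bigskip

{\bf \S6.\@ Appendix.} This section proves Theorem~6. The obstruction used here is the one behind Theorem~1 (see \cite[Theorem~2.1]{sch}). It is combined with the use of models having few classes, as in \cite{kau} and \cite{e84}. We need three known results.

\bigskip

{\sc Theorem 6.1}: (Paris \cite{par}) {\em Every completion of \zfc\ has a countable model in which each ordinal is definable without parameters.}

\bigskip

The next theorem is due to Keisler \cite{kei} under $\diamondsuit$, a hypothesis that was eliminated by Shelah \cite{sh}. See also \cite[Appendix]{dead}. Definability is with parameters, and a branch is a chain that meets every level.

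\bigskip

{\sc Theorem 6.2}: {\em Every countably infinite structure for a countable language has an elementary extension of cardinality $\aleph_1$ in which$:$
\begin{itemize}
\item[$(i)$] every nonempty definable directed set with no greatest element has a cofinal chain of type $\omega_1;$
\item[$(ii)$] every branch of a definable ranked tree is definable.
\end{itemize}}

\bigskip

An {\it \ord-tree} is a class tree of height \ord\ whose levels are sets.

\bigskip

{\sc Theorem 6.3}: (Enayat \cite[Theorem~2.1]{e04}) {\em Suppose that $(\MM,\XX)$ is a model of G\"odel-Bernays class theory with global choice, and that every \ord-tree in $\XX$ has a branch in $\XX$. Then $\MM \models \Lambda$.}

\bigskip

{\it Proof of Theorem 6}. Let $T$ be the given completion, and let $\MM_0 \models T$ be as in Theorem~6.1. Let $\NN_0$ be a countable elementary end extension of $\MM_0$. Apply Theorem~6.2 to the pair $(\NN_0,M_0)$ to get $(\NN_1,M)$. Then $\MM \models T$, $|M| = \aleph_1$ and $\MM \prec_{\sf end} \NN_1$.

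Call $X \subseteq M$ a {\it class} if $X \cap a$ is a set of $\MM$ for each $a \in M$. A class $X$ determines the branch $\{\langle\alpha,X \cap V_\alpha\rangle : \alpha \in \ord^\MM\}$ of the tree of all pairs $\langle\alpha,b\rangle$ with $b \subseteq V_\alpha$. So by $(ii)$, every class is definable in $(\NN_1,M)$.

Suppose that $\NN \succ_{\sf end} \MM$ is minimal, and let $\XX = \cod(\NN/\MM)$. Each member of $\XX$ is a class, and is the trace on $M$ of a set of $\NN$. We will show that $(\MM,\XX)$ satisfies the hypothesis of Theorem~6.3, contrary to the assumption on $T$.

\smallskip

{\sf Claim 1}: There is no least new ordinal.

\smallskip

Suppose that $\kappa$ is one, so that $M$ is the $V_\kappa$ of $\NN$. The satisfaction relation of $V_\kappa$, as computed in $\NN$, is a class that obeys Tarski's conditions in $\MM$. Some formula $\psi$ defines it, with parameters, in $(\NN_1,M)$. That $\psi$ defines such a class for some choice of parameters is a first-order statement about the pair. So $\MM_0$ also has a class $S$ that obeys Tarski's conditions, and $S$ agrees with truth on standard formulas.

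Using the set $S \cap V_{\omega_1}$, define in $\MM_0$ the function that sends each formula to the least countable ordinal satisfying it according to $S$, if there is one. Since all ordinals of $\MM_0$ are definable, this function maps a countable set of $\MM_0$ onto its $\omega_1$. This is impossible.

\smallskip

{\sf Claim 2}: There are new ordinals $d_0,d_1,\ldots$ such that each new ordinal is at least some $d_n$.

\smallskip

Fix a new ordinal $c$. Let $\sigma_n(\alpha)$ be the least $n$-correct ordinal above $\alpha$, and let $d_n$ be the least $\alpha$ with $\sigma_n(\alpha)>c$. Since $\sigma_n$ maps old ordinals to old ordinals, $d_n$ is new. If $\alpha$ is new, then the union of the sets $V_{\sigma_n(\alpha)}$ is an elementary submodel of $\NN$ that includes $M \cup \{\alpha\}$. By minimality it contains $c$, so $\alpha \geq d_n$ for some $n$.

\smallskip

{\sf Claim 3}: If $R \in \XX$ is a binary relation, then $\dom(R) \in \XX$.

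\smallskip

Let $R$ be the trace of $r \in N$, and let $D = M \backslash \dom(R)$. In $\NN$, let $f(x)$ be the least among $c$ and the ranks of those $y$ with $\langle x,y\rangle \in r$. For old $x$, we have $x \in D$ iff $f(x)$ is new. It suffices to show that $D = \{x \in M : f(x) \geq d_n\}$ for some $n$.

If not, choose $x_n \in D$ with $f(x_n)<d_n$ for each $n$. The sets of $\MM$ that are included in $D$ form a directed set that is definable in $(\NN_1,M)$. By $(i)$, one of them, say $b$, contains all the $x_n$. In $\NN$, the least value of $f$ on $b$ is attained at a member of $D$, so it is new. But it is below every $d_n$, contradicting Claim~2.

\smallskip

By Claim~3 and induction on formulas, $\XX$ contains every subset of $M$ that is first-order definable from finitely many members of $\XX$. Separation holds since the members of $\XX$ are classes.

Each function $e \in \XX$ is the restriction to $\dom(e)$ of an $\NN$-definable function $e^*$. Indeed, if $e$ is the trace of $r$, let $e^*(x)$ be the $y$ of least rank with $\langle x,y\rangle \in r$ when this $y$ is unique, and $\varnothing$ otherwise. If $\dom(e)$ is a set $a \in M$, then the supremum in $\NN$ of the ranks of the $e^*(x)$, for $x \in a$, is old, since otherwise it would be the least new ordinal. So Replacement holds.

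Given an \ord-tree in $\XX$, let $e(\alpha)$ be its restriction to the first $\alpha$ levels. For every old $\alpha$, it is true in $\NN$ that $e^*(\alpha)$ is a tree of height $\alpha$ whose first $\beta$ levels form $e^*(\beta)$ for all $\beta<\alpha$. By Claim~1, this is also true for some new $\alpha$, and then $e^*(\alpha)$ has a node on a new level. The old predecessors of that node form a branch in $\XX$.

Finally, apply this to the tree of those well-orderings of the sets $V_\alpha$ in which lower ranks come first, ordered by restriction. A branch yields a global well-ordering in $\XX$. By Theorem~6.3, $\MM \models \Lambda$, which is the desired contradiction. \qed

\bigskip

{\sc Remark}: We do not know whether the conclusion of Theorem~6 also holds for completions of \zfc\ that include $\Lambda$.

\end{document}
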